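\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{The Howson property is not a quasi-isometry invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A group has the Howson property if any two of its finitely generated subgroups have finitely generated intersection. We prove that this property is not preserved by quasi-isometries. Our main examples are two groups of the form $\ZZ^{32}\rtimes F_2$ that are cocompact lattices in the same Lie group. The first has the Howson property, while the second contains $F_2\times\ZZ$. The proof rests on a criterion for the Howson property in free-abelian-by-free groups that combines a flaring condition with a Diophantine inequality. We also show that invariance fails among finitely presented metabelian groups.
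\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group has the \emph{Howson property}, or the \emph{finitely generated intersection property}, if the intersection of any two of its finitely generated subgroups is finitely generated. Howson proved this for free groups~\cite{Ho54}. It also holds for surface groups~\cite{Gr60}, locally quasiconvex hyperbolic groups~\cite{Sh91} and limit groups~\cite{Da03}, and it is preserved by free products~\cite{Ba66}.

The standard example of a group without the property is $F_2\times\ZZ$, due to Moldavanskii~\cite{Mo68}. Other examples include mapping tori of injective endomorphisms of non-abelian free groups of finite rank~\cite{BB79, BW22} and, by recent work of Ye and Zhang, $\SL_3(\ZZ)$~\cite{YZ26}. In some classes Moldavanskii's example is the only obstruction. Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil proved this for graphs of locally quasiconvex hyperbolic groups with virtually $\ZZ$ edge groups~\cite{DLLRW25}.

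This article concerns the question of whether the Howson property is a quasi-isometry invariant of finitely generated groups. The property is invariant under virtual isomorphism. Moreover, whether two given subgroups have finitely generated intersection depends only on their coarse position in the ambient group; see Proposition~\ref{prop:coarse}. We know of no earlier answer to the question, and we do not know whether it has been posed in print. We show that the answer is negative, and that quasi-isometries do not even detect Moldavanskii's obstruction.

\begin{theorem}\label{thm:main}
There are groups $G$ and $H$, both of the form $\ZZ^{32}\rtimes F_2$ and both isomorphic to subgroups of $\GL_{33}(\ZZ)$, with the following properties.
\begin{enumerate}
\item \label{item:howson} The group $G$ has the Howson property.
\item \label{item:product} The group $H$ is a direct product $(\ZZ^{16}\rtimes F_2)\times\ZZ^{16}$. In particular, it contains $F_2\times\ZZ$ and does not have the Howson property.
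\item \label{item:lattices} The groups $G$ and $H$ are cocompact lattices in the same compactly generated Lie group. In particular, they are quasi-isometric.
\end{enumerate}
\end{theorem}

The Lie group in \eqref{item:lattices} is not connected: its group of components is $F_2$. Two groups are \emph{virtually isomorphic} if they are joined by a finite chain of homomorphisms, in either direction, with finite kernel and image of finite index.

\begin{corollary}\label{cor:main}
Neither the Howson property nor the property of containing $F_2\times\ZZ$ is a quasi-isometry invariant of finitely presented groups, even up to virtual isomorphism. The same holds within the class of finitely presented groups with infinitely many ends.
\end{corollary}

The main step is part \eqref{item:howson} of the theorem, which follows from a general criterion. Throughout, $F=\langle a,b\rangle$ is the free group of rank two, and
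\[ c=7+5\sqrt2, \qquad d=\sqrt{c^2-1}. \]
We write $W$ for the plane $\RR^2$ with the linear action of $F$ given by
\begin{equation}\label{eq:W}
a\mapsto\begin{pmatrix}c+d&0\\0&c-d\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}c&d\\d&c\end{pmatrix}.
\end{equation}
For an abelian group $\Lambda$, let $\Lambda_\RR=\Lambda\otimes\RR$.

\begin{definition}[Quadratic module]\label{def:quadratic}
A $\ZZ F$-module $\Lambda$ is \emph{quadratic} if it is free abelian of finite rank and has an $F$-equivariant endomorphism $\theta$ with $\theta^2=2$ such that:
\begin{enumerate}
\item the $\sqrt2$-eigenspace of $\theta$ in $\Lambda_\RR$ is isomorphic to $W^k$, for some $k$, as a representation of $F$; and
\item $F$ preserves an inner product on the $(-\sqrt2)$-eigenspace.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
If $\Lambda$ is a quadratic module, then $\Lambda\rtimes F$ has the Howson property.
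\end{theorem}

Intersections of subgroups of $\Lambda\rtimes F$ are governed by zero sets of cocycles. If such a zero set is not finitely generated, then its core graph is infinite, and the vertices of this graph give infinitely many points of a quotient of $\Lambda$. In the $\sqrt2$-eigenspace these points are confined to a bounded set of small box dimension. In the other eigenspace they move away from the origin at most linearly. These two facts together contradict the inequality $|m^2-2n^2|\geq1$ for integers $m$ and $n\neq0$.

The confinement comes from a flaring condition of the kind introduced by Bestvina and Feighn~\cite{BF92}. A Liouville inequality was used by Katznelson~\cite{Ka71} to keep lattice points away from the neutral directions of a toral automorphism. Comparing such an inequality with a box dimension is a known way of counting rational points in Cantor sets; see~\cite{Sc21}.

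For part \eqref{item:lattices} of Theorem~\ref{thm:main}, we change the monodromy by a homomorphism to a compact group that commutes with it. Changes of this kind are a familiar source of quasi-isometries; see the work of Farb and Mosher~\cite{FM00}, Whyte~\cite{Wh10}, and Leary and Minasyan~\cite{LM21}. Here the modified monodromy must preserve a lattice and fix a non-zero vector, and we arrange this with a tensor square. The directions in which $F$ acts isometrically are irrational in $G$, and they become central in $H$.

Theorem~\ref{thm:main} has a counterpart for amenable groups.

\begin{proposition}\label{prop:metabelian}
There are quasi-isometric finitely presented metabelian groups of which exactly one has the Howson property.
\end{proposition}

This is a short deduction from the classification in~\cite{FM00}, and it is the quickest way to see that invariance fails. It relies on an abelian subgroup that is not finitely generated, and $\GL_n(\ZZ)$ has no such subgroups. It also gives no information about $F_2\times\ZZ$.

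All of our examples contain exponentially distorted abelian subgroups, so they leave the following case open.

\begin{question}
Is the Howson property a quasi-isometry invariant among hyperbolic groups, or among $\mathrm{CAT}(0)$ groups?
\end{question}

\subsection*{Organization}
Section~\ref{sec:background} collects standard facts about intersections of subgroups. Section~\ref{sec:flaring} establishes the flaring property of $W$, and Section~\ref{sec:cocycles} applies it to zero sets of cocycles. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}. In Section~\ref{sec:lattices}, we construct $G$ and $H$ and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:metabelian}, which is independent of the others, proves Proposition~\ref{prop:metabelian}.

\section{Intersections of subgroups}\label{sec:background}

The material in this section is well known. We start with Moldavanskii's example.

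\begin{example}\label{ex:FxZ}
Let $\langle z\rangle$ be infinite cyclic, and let $\chi\colon F\to\ZZ$ be the exponent sum of $a$. The subgroup $\langle az,b\rangle$ of $F\times\langle z\rangle$ consists of the elements $fz^{\chi(f)}$ with $f\in F$. Its intersection with $\langle a,b\rangle$ is $\ker\chi$, which is not finitely generated. The Howson property passes to subgroups, so it fails in every group containing $F_2\times\ZZ$.
\end{example}

\begin{lemma}\label{lem:virtual}
The Howson property is invariant under virtual isomorphism.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be finitely generated subgroups of a group $\Gamma$. Suppose that a finite index subgroup $\Gamma_0$ has the Howson property. Then $(A\cap\Gamma_0)\cap(B\cap\Gamma_0)$ is finitely generated, and it has finite index in $A\cap B$. So $\Gamma$ has the property.

Now let $N$ be a finite normal subgroup of $\Gamma$. If $\Gamma/N$ has the Howson property, then $AN\cap BN$ is finitely generated, and so is its finite index subgroup $A\cap B$. Conversely, preimages in $\Gamma$ of finitely generated subgroups of $\Gamma/N$ are finitely generated, so the property passes from $\Gamma$ to $\Gamma/N$.
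\end{proof}

The next statement describes what quasi-isometries do preserve.

\begin{proposition}\label{prop:coarse}
Let $\phi\colon\Gamma\to\Gamma'$ be a quasi-isometry of finitely generated groups. For $i=1,2$, let $A_i\leq\Gamma$ and $B_i\leq\Gamma'$ be subgroups such that $\phi(A_i)$ is at finite Hausdorff distance from $B_i$. Then $A_1\cap A_2$ is finitely generated if and only if $B_1\cap B_2$ is.
\end{proposition}

\begin{proof}
The intersection of a bounded neighborhood of $B_1$ with a bounded neighborhood of $B_2$ lies in a bounded neighborhood of $B_1\cap B_2$ by~\cite[Lemma 2.2]{MSW11}, and the same holds for $A_1$ and $A_2$. Applying this to $\phi$ and to a quasi-inverse shows that $\phi(A_1\cap A_2)$ is at finite Hausdorff distance from $B_1\cap B_2$. A subgroup is finitely generated exactly when it is coarsely connected in the ambient word metric, and the result follows.
\end{proof}

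In particular, no quasi-isometry from $H$ to $G$ in Theorem~\ref{thm:main} sends both subgroups of Example~\ref{ex:FxZ} to within finite Hausdorff distance of subgroups.

\section{Flaring}\label{sec:flaring}

This section records the properties of the representation $W$ that we need. Let $S=\{a^{\pm1},b^{\pm1}\}$, and let $T$ be the Cayley tree of $F$. Its vertex set is $F$, its edges are the pairs $\{y,ys\}$ with $s\in S$, and $F$ acts on it on the left. A \emph{geodesic of radius $m$} is a sequence of vertices $(y_j)_{|j|\leq m}$ forming a path without backtracking, and $y_0$ is its \emph{center}. We give $W$ the Euclidean norm and $W^k$ the maximum of the norms of the $k$ coordinates.

\begin{lemma}[Flaring]\label{lem:flaring}
Let $v\in W^k$.
\begin{enumerate}
\item \label{item:onestep} If $s,s'\in S$ are distinct, then $\max\{|sv|,|s'v|\}\geq10|v|$.
\item \label{item:manysteps} If $(y_j)$ is a geodesic of radius $m$, then
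$\max_{j}|y_j^{-1}v|\geq10^m|y_0^{-1}v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{item:onestep}, by passing to a coordinate of largest norm, we may assume that $k=1$ and $v\neq0$. Let $\lambda=c+d$. Since $c>14$ and $d^2=98+70\sqrt2>196$, we have $\lambda>28$. Each element of $S$ acts by a symmetric matrix with eigenvalues $\lambda$ and $\lambda^{-1}=c-d$. The $\lambda^{-1}$-eigenlines of $a$, $a^{-1}$, $b$, $b^{-1}$ are spanned by $(0,1)$, $(1,0)$, $(1,-1)$, $(1,1)$, respectively, and any two of them meet at an angle of at least $\pi/4$. After possibly exchanging $s$ and $s'$, the line $\RR v$ therefore makes an angle of at least $\pi/8$ with the $\lambda^{-1}$-eigenline of $s$. The two eigenlines of $s$ are orthogonal, so
\[ |sv|\geq\lambda\sin(\pi/8)\,|v|\geq 28\cdot0.38\,|v|\geq10|v|. \]

For \eqref{item:manysteps}, let $D_i=\max_{|j|\leq i}|y_j^{-1}v|$. If $|j|<m$, then $y_{j-1}^{-1}v$ and $y_{j+1}^{-1}v$ are the images of $y_j^{-1}v$ under two distinct elements of $S$. Hence \eqref{item:onestep} gives $D_{i+1}\geq10D_i$ for $0\leq i<m$.
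\end{proof}

\begin{lemma}\label{lem:irreducible}
A non-trivial element of $F$ has no eigenvalue of modulus one on $W$. Every non-cyclic subgroup of $F$ acts irreducibly on $W$.
\end{lemma}

\begin{proof}
Let $f\neq1$, and let $(y_j)_{j\in\ZZ}$ be its axis in $T$, with $fy_j=y_{j+\ell}$. Suppose that $f$ has an eigenvalue of modulus one. Its determinant is one, so both eigenvalues have modulus one, and the norm of $f^n$ grows at most polynomially in $|n|$. Since $y_{j+n\ell}^{-1}v=y_j^{-1}f^{-n}v$, this contradicts Lemma~\ref{lem:flaring}\eqref{item:manysteps}.

If a subgroup of $F$ preserves a line in $W$, then its commutator subgroup fixes that line pointwise, and so is trivial by the first statement. The subgroup is then abelian, and hence cyclic.
\end{proof}

\section{Zero sets of cocycles}\label{sec:cocycles}

Let $\Phi$ be a subgroup of $F$ and $L$ a $\ZZ\Phi$-module. A \emph{cocycle} is a map $\gamma\colon\Phi\to L$ with $\gamma(fg)=\gamma(f)+f\gamma(g)$ for all $f,g\in\Phi$. Its \emph{zero set} $\gamma^{-1}(0)$ is a subgroup of $\Phi$. This section gives a condition on $L$ under which zero sets are finitely generated.

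\begin{definition}[Balanced module]\label{def:balanced}
A $\ZZ\Phi$-module $L$ is \emph{balanced} if it is finitely generated as an abelian group and there are a Euclidean space $U$ with an orthogonal action of $\Phi$, a pair of $\Phi$-equivariant homomorphisms $p\colon L\to W^k$ and $q\colon L\to U$, and a constant $\varepsilon>0$ such that
\begin{equation}\label{eq:product}
|p(\xi)|\,|q(\xi)|\geq\varepsilon\qquad\text{for every $\xi\in L$ of infinite order.}
\end{equation}
\end{definition}

\begin{proposition}\label{prop:zeroset}
Let $\Phi\leq F$ be finitely generated, and let $L$ be a balanced $\ZZ\Phi$-module. Then the zero set of every cocycle $\gamma\colon\Phi\to L$ is finitely generated.
\end{proposition}

The proof uses three lemmas, for which we fix the following notation. Let $Z$ be the zero set of $\gamma$, which we may assume to be non-trivial. Let $X$ and $Y$ be the minimal invariant subtrees of $T$ for $\Phi$ and $Z$, respectively. Each is the union of the axes of the non-trivial elements of the corresponding group, so $Y\subseteq X$. Since $\Phi$ is finitely generated, the graph $\Phi\backslash X$ is finite. Choose a finite set $R\subset F$ of representatives for the $\Phi$-orbits of vertices of $X$.

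Every vertex of $X$ can be written uniquely as $y=fr$ with $f\in\Phi$ and $r\in R$. Define
\[ x(y)=\gamma(f^{-1})\in L,\qquad w(y)=r^{-1}p(x(y))\in W^k,\qquad u(y)=|q(x(y))|. \]
The second definition makes sense because all of $F$ acts on $W^k$. The cocycle identity gives $\gamma(gf^{-1})=g\left(\gamma(f^{-1})-\gamma(g^{-1})\right)$. Hence, for $f,g\in\Phi$ and $r\in R$,
\begin{equation}\label{eq:orbits}
x(fr)=x(gr)\quad\text{if and only if}\quad\text{$fr$ and $gr$ lie in the same $Z$-orbit.}
\end{equation}
In particular, $w$ is constant on $Z$-orbits.

\begin{lemma}\label{lem:edge}
There is a constant $C>0$ with the following property. If $y=fr$ and $ys$ are vertices of $X$, where $s\in S$, then
\[ w(ys)=s^{-1}w(y)+e(r,s)\qquad\text{and}\qquad u(ys)\leq u(y)+C, \]
where the vector $e(r,s)$ depends only on $r$ and $s$ and has norm at most $C$.
\end{lemma}

\begin{proof}
The vertex $rs=f^{-1}ys$ belongs to $X$, so $rs=gr'$ for some $g\in\Phi$ and $r'\in R$ that depend only on $r$ and $s$. Then $ys=fgr'$, and
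\[ x(ys)=\gamma(g^{-1}f^{-1})=g^{-1}x(y)+\gamma(g^{-1}). \]
Since $(r')^{-1}g^{-1}=s^{-1}r^{-1}$, the first formula holds with $e(r,s)=(r')^{-1}p(\gamma(g^{-1}))$. Since $g$ acts isometrically on $U$, we also have $u(ys)\leq u(y)+|q(\gamma(g^{-1}))|$. There are finitely many pairs $(r,s)$, so one constant $C$ works for all of them.
\end{proof}

The next two lemmas use flaring to control $w$ on the subtree $Y$.

\begin{lemma}\label{lem:bounded}
Every vertex $y$ of $Y$ satisfies $|w(y)|\leq C$.
\end{lemma}

\begin{proof}
The vertex $y$ lies on the axis of a non-trivial element of $Z$. The function $|w|$ is periodic along this axis, so it attains a maximum $\mu$ at some vertex $y'$ of the axis. Let $y's$ and $y's'$ be the two neighbors of $y'$ on the axis. By Lemma~\ref{lem:edge}, both $s^{-1}w(y')$ and $(s')^{-1}w(y')$ have norm at most $\mu+C$. Lemma~\ref{lem:flaring}\eqref{item:onestep} then gives $10\mu\leq\mu+C$, so $\mu\leq C$.
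\end{proof}

\begin{lemma}\label{lem:close}
Let $(y_j)$ be a geodesic of radius $m$, and let $g\in\Phi$. If both $(y_j)$ and $(gy_j)$ lie in $Y$, then
\[ |w(y_0)-w(gy_0)|\leq2C\cdot10^{-m}. \]
\end{lemma}

\begin{proof}
Let $\delta_j=w(y_j)-w(gy_j)$. The vertices $y_j$ and $gy_j$ have the same representative in $R$. So if $y_{j+1}=y_js$, then the terms $e(r,s)$ of Lemma~\ref{lem:edge} cancel, and $\delta_{j+1}=s^{-1}\delta_j$. It follows that $\delta_j=y_j^{-1}v$ for all $j$, where $v=y_0\delta_0$. By Lemma~\ref{lem:bounded} each $\delta_j$ has norm at most $2C$, and Lemma~\ref{lem:flaring}\eqref{item:manysteps} gives $10^m|\delta_0|\leq2C$.
\end{proof}

It remains to compare this estimate with \eqref{eq:product}.

\begin{proof}[Proof of Proposition~\ref{prop:zeroset}]
The group $Z$ acts freely on the tree $Y$, so it is the fundamental group of the connected, locally finite graph $Z\backslash Y$. It suffices to show that this graph is finite. Suppose that it is infinite.

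Fix a vertex $y_*$ of $Y$. Let $t$ be the order of the torsion subgroup of $L$, and let $D$ be an upper bound for the operator norms of the elements of $R$ on $W^k$. Given $m\geq1$, set
\[ n=2t|R|\cdot9^m+1. \]
A ball of radius $n$ in $Z\backslash Y$ contains at least $n$ vertices. By lifting paths, we find $n$ vertices of $Y$ within distance $n$ of $y_*$ that lie in distinct $Z$-orbits. Each of them lies on an axis contained in $Y$, so we can choose a geodesic of radius $m$ in $Y$ centered at each of them.

A vertex of $T$ is the center of $4\cdot3^{2m-1}\leq2\cdot9^m$ geodesics of radius $m$. Hence the geodesics of radius $m$ in $X$ fall into at most $2|R|\cdot9^m$ orbits under $\Phi$, and some $t+1$ of the chosen geodesics lie in one orbit. Their centers have the same representative $r\in R$, so by \eqref{eq:orbits} the function $x$ takes $t+1$ distinct values on these centers. These values do not all lie in one coset of the torsion subgroup. Thus there are two of the centers, $y$ and $y'$, such that $\xi=x(y)-x(y')$ has infinite order.

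By Lemma~\ref{lem:close},
\[ |p(\xi)|=\left|r\left(w(y)-w(y')\right)\right|\leq2CD\cdot10^{-m}. \]
By Lemma~\ref{lem:edge},
\[ |q(\xi)|\leq u(y)+u(y')\leq2\left(u(y_*)+Cn\right). \]
Inequality \eqref{eq:product} now gives
\[ \varepsilon\leq4CD\cdot10^{-m}\left(u(y_*)+C+2Ct|R|\cdot9^m\right). \]
None of the constants depends on $m$, so the right-hand side tends to zero as $m\to\infty$. This is a contradiction.
\end{proof}

\begin{remark}
The map $\chi$ of Example~\ref{ex:FxZ} is a cocycle with values in the trivial module $\ZZ$, and its zero set is not finitely generated. With $p=0$ and $q$ the inclusion of $\ZZ$ in $\RR$, the only condition in Definition~\ref{def:balanced} that fails is \eqref{eq:product}.
\end{remark}

\section{A criterion for the Howson property}\label{sec:criterion}

In this section, we prove Theorem~\ref{thm:criterion}. Subgroups of $\Lambda\rtimes F$ may meet $\Lambda$ non-trivially, so we need Proposition~\ref{prop:zeroset} for quotients of $\Lambda$.

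\begin{lemma}\label{lem:quotients}
Let $\Lambda$ be a quadratic module, let $\Phi\leq F$ be non-cyclic, and let $M\leq\Lambda$ be a $\Phi$-invariant subgroup. Then $\Lambda/M$ is a balanced $\ZZ\Phi$-module.
\end{lemma}

\begin{proof}
Write $\Lambda_\RR=E_+\oplus E_-$, where $E_\pm$ is the $(\pm\sqrt2)$-eigenspace of $\theta$. Choose a non-trivial $f\in\Phi$. All its eigenvalues on $E_-$ have modulus one, and by Lemma~\ref{lem:irreducible} none of its eigenvalues on $E_+$ does. The characteristic polynomials of $f$ on $E_+$ and $E_-$ are therefore coprime, so the projections onto $E_+$ and $E_-$ are real polynomials in $f$. Consequently they preserve $M_\RR$, and so does $\theta$.

Let $\bar L=\Lambda/(\Lambda\cap M_\RR)$. This is the quotient of $\Lambda/M$ by its torsion subgroup, and $\theta$ induces an endomorphism of it. The eigenspaces of this endomorphism in $\bar L_\RR$ are
\[ \bar E_\pm=E_\pm/(E_\pm\cap M_\RR). \]
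By Lemma~\ref{lem:irreducible}, $W$ is an irreducible representation of $\Phi$. Since $\bar E_+$ is a quotient of $W^k$, it is isomorphic to $W^j$ as a representation of $\Phi$, for some $j\leq k$. Since $\bar E_-$ is a quotient of an orthogonal representation, it has a $\Phi$-invariant inner product. Let $p\colon\Lambda/M\to\bar E_+\cong W^j$ and $q\colon\Lambda/M\to\bar E_-$ be the maps induced by the projections onto the two eigenspaces.

To verify \eqref{eq:product}, use coordinates with respect to a $\ZZ$-basis of $\bar L$. An element of infinite order in $\Lambda/M$ has a non-zero image $\xi\in\bar L$, whose projections to $\bar E_\pm$ are
\[ \xi_\pm=\pm\frac{1}{2\sqrt2}\left(\theta\xi\pm\sqrt2\,\xi\right). \]
Let $n\neq0$ be a coordinate of $\xi$, and let $m$ be the corresponding coordinate of $\theta\xi$. Both are integers, so
\[ \|\xi_+\|_\infty\,\|\xi_-\|_\infty\geq\frac18\,|m+n\sqrt2|\,|m-n\sqrt2|=\frac18\,|m^2-2n^2|\geq\frac18. \]
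All norms on $\bar E_+$ are equivalent, and likewise on $\bar E_-$, so \eqref{eq:product} follows.
\end{proof}

The reduction to a cocycle below is the twisted form of the description of intersections in $\ZZ^n\times F$ used by Delgado and Ventura~\cite{DV13}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We write elements of $\Lambda\rtimes F$ as pairs, with $(x,f)(x',f')=(x+fx',ff')$, and let $\pi$ be the projection to $F$. Let $A_1$ and $A_2$ be finitely generated subgroups. The group $A_1\cap A_2\cap\Lambda$ is finitely generated, so it suffices to show that $\pi(A_1\cap A_2)$ is finitely generated.

This image is a subgroup of $\Phi=\pi(A_1)\cap\pi(A_2)$, which is finitely generated by Howson's theorem~\cite{Ho54}. If $\Phi$ is trivial or infinite cyclic, we are done, so assume that it is non-cyclic.

The subgroup $M_i=A_i\cap\Lambda$ is invariant under $\pi(A_i)$. Hence $M=M_1+M_2$ is invariant under $\Phi$. For $f\in\Phi$ and $i=1,2$, choose $x_i(f)\in\Lambda$ with $(x_i(f),f)\in A_i$. The set of all possible choices is the coset $x_i(f)+M_i$. It follows that
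\[ \gamma(f)=x_1(f)-x_2(f)+M \]
is independent of the choices and defines a cocycle $\gamma\colon\Phi\to\Lambda/M$. We have $\gamma(f)=0$ exactly when the cosets $x_1(f)+M_1$ and $x_2(f)+M_2$ meet, that is, exactly when $f\in\pi(A_1\cap A_2)$. By Lemma~\ref{lem:quotients} and Proposition~\ref{prop:zeroset}, this zero set is finitely generated.
\end{proof}

\section{Two lattices in a Lie group}\label{sec:lattices}

The proof of Theorem~\ref{thm:main} is divided into three parts. We construct a quadratic module $V$, we extract a second module from its tensor square, and we place the resulting groups in a common Lie group.

\subsection{A quadratic module}
Consider the ring
\[ \mathcal O=\ZZ[\sqrt2][\tau]/(\tau^2-c^2+1), \]
which is free abelian of rank four. Let $V=\mathcal O^2$, with $F$ acting by the matrices
\[
a\mapsto\begin{pmatrix}c+\tau&0\\0&c-\tau\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}c&\tau\\\tau&c\end{pmatrix}
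\]
of $\SL_2(\mathcal O)$. Let $\theta\colon V\to V$ be multiplication by $\sqrt2\in\mathcal O$. We denote its eigenspaces in $V_\RR$ for the eigenvalues $\sqrt2$ and $-\sqrt2$ by $E$ and $U$, respectively.

\begin{lemma}\label{lem:V}
The module $V$ is quadratic of rank eight, and $\dim_\RR E=\dim_\RR U=4$.
\end{lemma}

\begin{proof}
The conjugate $\bar c=7-5\sqrt2$ of $c$ lies in $(-1,1)$. Let $\bar d=\sqrt{1-\bar c^{\,2}}$. The three substitutions
\[ (\sqrt2,\tau)\longmapsto(\sqrt2,d),\qquad(\sqrt2,-d),\qquad(-\sqrt2,i\bar d) \]
define an isomorphism $\mathcal O\otimes\RR\cong\RR\times\RR\times\CC$. Hence $V_\RR\cong\RR^2\oplus\RR^2\oplus\CC^2$, where $E$ is the sum of the first two summands and $U$ is the third.

The first summand is $W$. The action on the second is obtained from \eqref{eq:W} by replacing $d$ with $-d$, which amounts to conjugating both matrices by a rotation through $\pi/2$. So $E\cong W^2$. On the third summand, $a$ and $b$ act by
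\[ \begin{pmatrix}\bar c+i\bar d&0\\0&\bar c-i\bar d\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\bar c&i\bar d\\i\bar d&\bar c\end{pmatrix}. \]
These matrices are unitary, because $\bar c$ and $\bar d$ are real and $\bar c^{\,2}+\bar d^{\,2}=1$.
\end{proof}

We fix an $F$-invariant inner product on $U$ and write $\rho\colon F\to O(U)$ for the resulting homomorphism to the orthogonal group.

\subsection{A submodule of the tensor square}
Let $F$ act diagonally on $V\otimes_\ZZ V$, and let $\sigma$ be the involution that exchanges the two factors. Define
\[ V'=\left\{\xi\in V\otimes_\ZZ V \mid \sigma\xi=\xi\ \text{ and }\ (\theta\otimes1+1\otimes\theta)\,\xi=0\right\}. \]
Both operators in this definition commute with $F$, so $V'$ is a $\ZZ F$-module.

\begin{lemma}\label{lem:Vprime}
There is an $F$-equivariant isomorphism $V'_\RR\cong E\otimes_\RR U$, where $F$ acts diagonally on the right-hand side. In particular, $V'$ is free abelian of rank sixteen.
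\end{lemma}

\begin{proof}
Since $V'$ is defined by linear equations with integer coefficients, $V'_\RR$ is the space of solutions of the same equations in
\[ V_\RR\otimes_\RR V_\RR=(E\otimes E)\oplus\big((E\otimes U)\oplus(U\otimes E)\big)\oplus(U\otimes U). \]
The operator $\theta\otimes1+1\otimes\theta$ acts on these three summands by the scalars $2\sqrt2$, $0$ and $-2\sqrt2$. So $V'_\RR$ consists of the $\sigma$-invariant vectors of the middle summand. As $\sigma$ exchanges $E\otimes U$ and $U\otimes E$, the map $\xi\mapsto\xi+\sigma\xi$ is an equivariant isomorphism from $E\otimes U$ onto $V'_\RR$.
\end{proof}

\subsection{The common Lie group}
Our two groups are
\[ G=V^4\rtimes F\qquad\text{and}\qquad H=(V'\oplus\ZZ^{16})\rtimes F=(V'\rtimes F)\times\ZZ^{16}, \]
where $F$ acts trivially on $\ZZ^{16}$. Consider the $32$-dimensional vector space and the compact group
\[ N=(E\otimes_\RR U)\oplus U^4,\qquad K=O(U)\times O(U). \]
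The direct product $F\times K$ acts linearly on $N$ by
\[ (f,k_1,k_2)\cdot(e\otimes u,\ u_1,\dots,u_4)=(fe\otimes k_1u,\ k_2u_1,\dots,k_2u_4). \]
With the discrete topology on $F$, the semidirect product $\mathcal L=N\rtimes(F\times K)$ is a compactly generated Lie group.

\begin{proposition}\label{prop:lattices}
Both $G$ and $H$ embed in $\mathcal L$ as cocompact lattices.
\end{proposition}

\begin{proof}
Define injective homomorphisms $\iota_G,\iota_H\colon F\to F\times K$ by
\[ \iota_G(f)=(f,1,\rho(f)),\qquad\iota_H(f)=(f,\rho(f),1). \]
If $F$ acts on $N$ through $\iota_G$, then a choice of basis of $U$ identifies $E\otimes U$ equivariantly with $E^4$, and so
\[ N\cong E^4\oplus U^4\cong(V^4)_\RR. \]
If $F$ acts through $\iota_H$, then it acts diagonally on $E\otimes U$ and trivially on $U^4$. By Lemma~\ref{lem:Vprime},
\[ N\cong V'_\RR\oplus\RR^{16}\cong(V'\oplus\ZZ^{16})_\RR. \]
Thus each of $G$ and $H$ is isomorphic to a subgroup $\Gamma=\Lambda\rtimes\iota(F)$ of $\mathcal L$, where $\iota$ is $\iota_G$ or $\iota_H$ and $\Lambda$ is an $\iota(F)$-invariant lattice in $N$.

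The intersection of $\Gamma$ with the open subgroup $N\rtimes K$ is $\Lambda$, so $\Gamma$ is discrete. Let $P\subset N$ be a compact set with $\Lambda+P=N$. Any element of $\mathcal L$ can be moved into $N\rtimes K$ by left multiplication by an element of $\iota(F)$, and then into the compact set $PK$ by left multiplication by an element of $\Lambda$. Hence $\Gamma$ is cocompact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:V} and~\ref{lem:Vprime}, both groups have the form $\ZZ^{32}\rtimes F$. By Lemma~\ref{lem:irreducible}, a non-trivial element of $F$ has no eigenvalue of modulus one on $E$, and hence none on $E\otimes U$. So $F$ acts faithfully on $\ZZ^{32}$ in both cases, and the affine actions on $\ZZ^{32}$ embed $G$ and $H$ in $\GL_{33}(\ZZ)$.

The module $V^4$ is quadratic because $V$ is, so Theorem~\ref{thm:criterion} gives \eqref{item:howson}. Part \eqref{item:product} follows from the definition of $H$ and Example~\ref{ex:FxZ}. The inclusion of a cocompact lattice in a compactly generated locally compact group is a quasi-isometry~\cite[Section 4.C]{CH16}, so Proposition~\ref{prop:lattices} gives \eqref{item:lattices}.
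\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The groups $G$ and $H$ are finitely presented and quasi-isometric. By Lemma~\ref{lem:virtual}, no group virtually isomorphic to $H$ has the Howson property. By the same lemma, every group virtually isomorphic to $G$ has it, and therefore contains no copy of $F_2\times\ZZ$.

The free products $G*\ZZ$ and $H*\ZZ$ have infinitely many ends, and they are quasi-isometric by a theorem of Papasoglu and Whyte~\cite{PW02}. The first has the Howson property by~\cite{Ba66} and the second contains $F_2\times\ZZ$, so the same argument applies.
\end{proof}

\section{Metabelian groups}\label{sec:metabelian}

In this section, we prove Proposition~\ref{prop:metabelian}. For $\alpha\in\ZZ[i]$ with $|\alpha|>1$, let $R_\alpha=\ZZ[i][1/\alpha]$, and consider the group of affine maps of $\CC$
\[ \Gamma_\alpha=\{z\mapsto\alpha^kz+w \mid k\in\ZZ,\ w\in R_\alpha\}\cong R_\alpha\rtimes\ZZ. \]
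It is the ascending HNN extension of $\ZZ[i]\cong\ZZ^2$ along multiplication by $\alpha$, so it is finitely presented and metabelian.

\begin{lemma}\label{lem:gaussian}
The group $\Gamma_{3+4i}$ has the Howson property.
\end{lemma}

\begin{proof}
Let $\alpha=3+4i$ and $R=R_\alpha$. It suffices to show that every finitely generated subgroup $A$ is abelian or has finite index, since in either case $A$ has finitely generated intersection with every finitely generated subgroup.

Suppose that $A$ is not abelian. Then $A\cap R$ contains some $w\neq0$, and the image of $A$ in $\ZZ$ is $k\ZZ$ for some $k\geq1$. Hence $A\cap R$ is a module over $\ZZ[\beta,\beta^{-1}]$, where $\beta=\alpha^k$. The number $(3+4i)/(3-4i)$ is not an algebraic integer, so it is not a root of unity, and $\beta$ is not real. Therefore $\ZZ[\beta]$ contains $n\ZZ[i]$ for some $n\geq1$. Since $R=\bigcup_{j\geq0}\beta^{-j}\ZZ[i]$, it follows that $A\cap R$ contains the ideal $nwR$. The quotient of $R$ by a non-zero ideal is a localization of a finite quotient of $\ZZ[i]$, so it is finite. Thus $A$ has finite index.
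\end{proof}

\begin{lemma}\label{lem:scalar}
The group $\Gamma_5$ does not have the Howson property.
\end{lemma}

\begin{proof}
The subgroup $A$ generated by $z\mapsto5z$ and $z\mapsto z+1$ consists of the maps $z\mapsto5^kz+w$ with $w\in\ZZ[1/5]$. Its conjugate by $z\mapsto z+i$ consists of the maps $z\mapsto5^kz+w+(1-5^k)i$ with $w\in\ZZ[1/5]$. The two subgroups intersect in the group of translations by $\ZZ[1/5]$, which is not finitely generated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metabelian}]
Consider two integer $n\times n$ matrices whose determinants have modulus greater than one. By a theorem of Farb and Mosher~\cite[Theorem 1.1]{FM00}, the corresponding ascending HNN extensions of $\ZZ^n$ are quasi-isometric if the Jordan forms of the matrices agree after each eigenvalue is replaced by its modulus. Multiplication by $3+4i$ and multiplication by $5$ on $\ZZ[i]$ are both diagonalizable over $\CC$, and all of their eigenvalues have modulus $5$. Hence $\Gamma_{3+4i}$ and $\Gamma_5$ are quasi-isometric, and Lemmas~\ref{lem:gaussian} and~\ref{lem:scalar} finish the proof.
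\end{proof}

\end{document}
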